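# Fault detection in a layered elastic medium: a counterexample and a short proof of a corrected uniqueness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Aspri, Beretta and Mazzucato [1, Theorem 4.1] asserts that one surface measurement determines a Lipschitz graph fault and its slip, provided the slip has full support. We show that this is false, even for polyhedral faults in a homogeneous cube. The statement therefore cannot be proved at full strength. We give a short proof of its conclusion, for all the media and faults of [1], under one additional generic condition on one of the two slips. For polyhedral or $C^{1,1}$ faults we find the exact condition: the slip must not agree with a rigid motion on any patch. We also give a short proof of the well-posedness theorem of [1], which holds as stated.

## 1. Setting and results

### The direct problem

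Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, and let $\Sigma$ be the closure of a nonempty open subset of $\partial\Omega$. Let $\mathbb C$ be a bounded, symmetric, uniformly strongly convex elasticity tensor. Put
$$V=\{v\in H^1(\Omega;\mathbb R^3): v|_\Sigma=0\},\qquad a(u,v)=\int_\Omega \mathbb C e(u):e(v).$$
Here $e(u)$ is the symmetric gradient, computed off the surfaces where $u$ jumps.

A *fault* is an oriented open Lipschitz surface $S$ with Lipschitz boundary and $\overline S\subset\Omega$, which extends to a closed Lipschitz surface $\Gamma\subset\Omega$. A *slip* is a field $g\in H^{1/2}_{00}(S)$. This means that $g\in H^{1/2}(S)$ and $\int_S|g|^2/\operatorname{dist}(\cdot,\partial S)<\infty$. Its extension by zero to a larger Lipschitz surface lies in $H^{1/2}$ [6].

The displacement is the solution of
$$u\in H^1(\Omega\setminus\overline S),\qquad u|_\Sigma=0,\qquad [u]_S=g,\qquad a(u,v)=0\quad\text{for all }v\in V. \tag{1}$$
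This is the weak formulation of [1] and [3]. Its last condition contains the equation, the traction-free condition on $\partial\Omega\setminus\Sigma$, and the continuity of traction across $S$.

**Theorem 1** ([1]). *Problem (1) has exactly one solution.*

### The inverse problem

For the remaining results we make the further assumptions of [1].

- We have $\overline\Omega=\bigcup_k\overline{D_k}$ for finitely many disjoint Lipschitz domains $D_k$. On each $D_k$ the tensor $\mathbb C$ is isotropic, with Lamé coefficients that are Lipschitz and satisfy $\mu>0$ and $3\lambda+2\mu>0$ on $\overline{D_k}$.
- The displacement is measured on a nonempty open set $\Xi\subset\partial\Omega\setminus\Sigma$.
- Faults are graphs $S=\{(x',\psi(x')):x'\in\omega\}$ in one fixed frame, oriented upwards. Here $\omega\subset\mathbb R^2$ is bounded and open with Lipschitz boundary, and $\psi$ is Lipschitz. We extend $\psi$ to a Lipschitz function on $\mathbb R^2$.

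A pair $(S,g)$ is *admissible* if $S$ is such a graph and $\operatorname{supp}g=\overline S$. Given admissible pairs $(S_1,g_1)$ and $(S_2,g_2)$, we write $u_1,u_2$ for their displacements. Theorem 4.1 of [1] asserts that
$$u_1=u_2\ \text{ on }\Xi\quad\Longrightarrow\quad S_1=S_2\ \text{ and }\ g_1=g_2. \tag{U}$$

A *box* of $S$ is a set $Q=\{x'\in B,\ |x_3-\psi(x')|<\delta\}$, where $B$ is a disc, $\overline B\subset\omega$ and $\overline Q\subset\Omega$. The *patch* $Q\cap S$ cuts $Q$ into two halves. On this patch, we call $g$

- *rigid* if it equals a rigid motion $r(x)=b+c\times x$;
- *one-sided* if $g=[f]$ for some $f\in H^1(Q\setminus S)$ that vanishes on one half of $Q$ and satisfies $\int_Q\mathbb Ce(f):e(\varphi)=0$ for all $\varphi\in C_c^\infty(Q)$.

A one-sided slip is thus one that can occur locally with one wall of the fault at rest. Taking $f=r$ on the upper half shows that
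$$\text{zero}\ \Longrightarrow\ \text{rigid}\ \Longrightarrow\ \text{one-sided}.$$
The support hypothesis of [1] excludes only the first of these, and that is not enough.

**Theorem 2 (non-uniqueness).** *If $(S_1,g_1)$ is admissible and $g_1$ is rigid on some patch, there is an admissible $(S_2,g_2)$ with $S_2\ne S_1$ and $u_2=u_1$ on all of $\partial\Omega$. In particular, (U) is false.*

**Theorem 3 (corrected uniqueness theorem).** *If $g_1$ is one-sided on no patch, then (U) holds for every admissible $(S_2,g_2)$. For each $S_1$, the slips excluded by this condition form a meagre subset of $H^{1/2}_{00}(S_1)$.*

The next theorem assumes that $\Xi$ lies on the *outer boundary* of $\Omega$, that is, on the boundary of the unbounded component of $\mathbb R^3\setminus\overline\Omega$. This is the case when $\Xi$ is on the Earth's surface.

**Theorem 4 (sharp criterion).** *Let $\Xi$ lie on the outer boundary, and let two admissible pairs satisfy $u_1=u_2$ on $\Xi$. Put $h=\psi_2-\psi_1$.*

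*(a) The faults have the same rim: $\omega_1=\omega_2=:\omega$, and $h=0$ on $\partial\omega$.*

*(b) Suppose that $h$ does not change sign in $\omega$, or that $\Delta h$ is a finite measure on $\omega$. Then $e(u_1)=e(u_2)$ almost everywhere. If also $g_1$ is rigid on no patch, then $S_1=S_2$ and $g_1=g_2$.*

*(c) If $S_1$ is connected, then $S_1\cap S_2\neq\emptyset$.*

The class of faults for which $\Delta\psi$ is a finite measure contains all polyhedral and all $C^{1,1}$ graphs. Within this class, Theorems 2 and 4 show that **the measurement determines $(S,g)$ if and only if $g$ is rigid on no patch**. We do not claim this criterion for arbitrary Lipschitz graphs that cross each other. Theorem 3 does cover those.

### Previous work and what is new

Uniqueness for planar faults with tangential slip in a homogeneous half-space is due to Volkov, Voisin and Ionescu [8]. Faults with corners are treated in [2] and [4]. The statement (U) of [1] is the most general one I know of, and it is restated in [3]. I know of no other proof of it and no published correction.

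The mechanism of Theorem 2 goes back to Volterra [9]: a cut carrying a rigid jump can be moved without changing the strain. For the Laplace equation in a half-space, Volkov and Jiang [7] give a counterexample with Lipschitz graphs. They also use the condition that the jump is not constant on any open piece. Theorems 2 and 4(b) are elastic counterparts of these observations.

The lifting in Section 2 is standard, and [1] mentions it as an alternative approach. Continuation from $\Xi$, the use of vertical lines, and the appearance of a rigid motion between the faults come from [1, 2].

What is new here is the refutation of (U), the corrected statements, and the following simplifications.

- Theorem 3 follows from unique continuation and an argument with vertical rays. It needs no case distinction and no analysis of the region between the faults.
- One short lemma crosses $\Xi$ and all the material interfaces.
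- The lifting replaces the Neumann-to-Dirichlet operators of [1]. It also supplies the test function for Theorem 4, so no Green formula is needed on the possibly cusped region between the faults.

No lemma of [1] or [2] is used. Beyond textbook facts we use one result, which [1] also uses.

**(UC)** (Lin, Nakamura and Wang [5, Theorem 1.2].) *Let $\lambda,\mu$ be Lipschitz on a connected open set, with $\mu$ and $\lambda+2\mu$ bounded below by a positive constant. An $H^1$ solution of the isotropic system $\operatorname{div}(\mathbb Ce(w))=0$ that vanishes on a ball vanishes identically.*

## 2. Proof of Theorem 1

Let $E$ be an open set with Lipschitz boundary such that $S\subset\partial E$ and $E$ lies on the positive side of $S$. The exterior of $\Gamma$ is one choice. For a graph, $\{x_3>\psi(x')\}$ is another.

By the trace theorem and a cutoff, there is $G\in H^1(\mathbb R^3)$, compactly supported in $\Omega$, whose trace is $g$ on $S$ and $0$ on $\partial E\setminus S$. A field that is $H^1$ on both sides of a Lipschitz surface is $H^1$ across it exactly when its two traces agree. So the first three conditions in (1) say precisely that
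$$u=z+\mathbf 1_E\,G\quad\text{with }z\in V. \tag{2}$$
The fourth says that $a(z,v)=-a(\mathbf 1_EG,v)$ for all $v\in V$. By Korn's inequality and the Lax–Milgram theorem, there is exactly one such $z$. ∎

## 3. Proof of Theorem 2

Let $B_1,\dots,B_m\subset\omega_1$ be disjoint open discs or triangles. Suppose that $g_1$ equals a rigid motion $r_j$ on the part of $S_1$ over $B_j$. Take a small Lipschitz function $h\ge0$ with $\{h>0\}=\bigcup_jB_j$, and let $S_2$ be the graph of $\psi_1+h$ over $\omega_1$. Put
$$L_j=\{x'\in B_j,\ \psi_1<x_3<\psi_1+h\},$$
and define
$$g_2=\begin{cases}r_j&\text{on the part of $S_2$ over }B_j,\\ g_1&\text{on the rest of }S_2,\end{cases}\qquad\qquad u_2=u_1-\sum_j\mathbf 1_{L_j}\,r_j .$$

*The slip $g_2$ is admissible.* As a function of $x'$, the difference $g_2-g_1=\sum_j\mathbf 1_{B_j}h\,\partial_3r_j$ is Lipschitz and vanishes on $\partial\omega_1$. Hence $g_2\in H^{1/2}_{00}(S_2)$. Each $r_j$ is nonzero because $g_1$ has full support, and a nonzero rigid motion vanishes on at most a line. So $g_2$ has full support too.

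*The field $u_2$ solves (1) for $(S_2,g_2)$.* Across the bottom of $L_j$ its jump is $g_1-r_j=0$, so $u_2\in H^1(\Omega\setminus\overline{S_2})$. Its jump is $r_j$ across the top of $L_j$, and $g_1$ almost everywhere on the rest of $S_2$. Finally $e(u_2)=e(u_1)$ almost everywhere, and $u_2=u_1$ near $\partial\Omega$.

To obtain the theorem, take one small disc under the rigid patch and a small smooth bump $h$. The closed surface $\Gamma$ is deformed along with $S_1$. ∎

**Explicit examples.** Take $\Omega=(-3,3)^3$ and $\lambda=\mu=1$. Let $\Xi$ be the open top face and $\Sigma$ the rest of the boundary. Put
$$S_1=(-1,1)^2\times\{0\},\qquad p(x')=1-\max(|x_1|,|x_2|).$$

1. The slip $g_1=(\min\{p,\tfrac12\},0,0)$ is admissible, and it is constant on $B_1=\{|x'|<\frac12\}$. Any smooth bump $0\le h<1$ with $\{h>0\}=B_1$ gives a different fault with the same data.

2. The slip $g_1=(0,0,p)$ is admissible. The diagonals cut the square into four triangles $B_j$, on each of which $p$ equals an affine function $p_j$. There $g_1$ agrees with the rigid motion $r_j(x)=(-x_3\nabla p_j,\ p_j(x'))$. Take $h=\operatorname{dist}(\cdot,\mathbb R^2\setminus\bigcup_jB_j)$. Then $S_1$ and $S_2$ are polyhedral, have the same data, and meet only along the diagonals. So forbidding common faces does not rescue (U).

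In both examples $S_i$ lies on the closed Lipschitz surface that bounds $\{x'\in(-2,2)^2,\ -1<x_3<\psi_i(x')\}$. All the hypotheses of [1, Theorem 4.1] therefore hold.

The proof in [1] fails in its Case (ii). It assumes, "without loss of generality", that the faults enclose one region and meet only along their rims, where the slips vanish. In the examples, the edge of an enclosed region runs through the interior of the faults, where the slips do not vanish.

## 4. Unique continuation

**Lemma 5.** *Let a connected open set $O$ be covered by the closures of finitely many disjoint Lipschitz domains $D_k$, with $\mathbb C$ on each $D_k$ as in Section 1. If $w\in H^1(O)$ solves $\operatorname{div}(\mathbb Ce(w))=0$ and vanishes on a ball, then $w=0$.*

*Proof.* Let $T$ be the closed set of points that lie on three or more of the boundaries $\partial D_k$. By Rademacher's theorem, $D_k$ has density $\frac12$ at almost every point of $\partial D_k$. Three disjoint sets cannot all have density $\frac12$ at one point, so $T$ has zero area. Hence almost every translate of any segment misses $T$, and $O\setminus T$ is connected.

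Let $Z$ be the set of points of $O\setminus T$ near which $w$ vanishes. It is open and nonempty, so it suffices to show that it is closed in $O\setminus T$.

Let $x\in O\setminus T$ be a limit point of $Z$. At most two domains, $D_j$ and $D_k$, have $x$ in their closure; take $k=j$ if there is only one. Label them so that $Z\cap D_j$ accumulates at $x$. Choose a neighbourhood $N\subset O$ of $x$ with $N\cap D_j$ connected. By (UC), $w=0$ on $N\cap D_j$.

Extend the Lamé coefficients of $D_k$ to Lipschitz functions on a small ball $B\subset N$ about $x$. Since $e(w)=0$ on $B\cap D_j$, the field $w$ solves the system with these coefficients on all of $B$. By (UC), $w=0$ on $B$, so $x\in Z$. ∎

From now on, let two admissible pairs satisfy $u_1=u_2$ on $\Xi$. Put
$$w=u_1-u_2,\qquad K=\overline{S_1}\cup\overline{S_2}.$$
Then $a(w,v)=0$ for all $v\in V$. Fix $x_0\in\Xi$, and let $U$ be the component of $\mathbb R^3\setminus K$ that contains $x_0$.

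Each component of $\mathbb R^3\setminus K$ meets $\Omega$ in a connected set. Indeed, since $\Omega$ is connected, the Mayer–Vietoris sequence of $\mathbb R^3=\Omega\cup(\mathbb R^3\setminus K)$ shows that inclusion induces an isomorphism $\widetilde H_0(\Omega\setminus K)\to\widetilde H_0(\mathbb R^3\setminus K)$.

**Lemma 6.** *We have $w=0$ on $\Omega\cap U$. If $U=\mathbb R^3\setminus K$, then $S_1=S_2$ and $g_1=g_2$.*

*Proof.* Take a coordinate cylinder $N$ about $x_0$ with $N\cap K=\emptyset$ and $N\cap\partial\Omega\subset\Xi$. Add $D_0=N\setminus\overline\Omega$ to the partition, and set $\lambda=\mu=1$ and $w=0$ there.

The set $O=(\Omega\cap U)\cup N$ is connected. We have $w\in H^1(O)$ because $w|_\Xi=0$. The field $w$ solves the system in $O$ because test fields in $C_c^\infty(O)$ restrict to elements of $V$. Lemma 5 gives $w=0$ on $O$.

If $U=\mathbb R^3\setminus K$, then $u_1=u_2$ almost everywhere. So $g_1=0$ on $S_1\setminus\overline{S_2}$, and this set is empty because $g_1$ has full support. By symmetry $\overline{S_1}=\overline{S_2}$. Since $\omega_i=\operatorname{int}\overline{\omega_i}$, we get $S_1=S_2$, and then $g_1=[u_1]=[u_2]=g_2$. ∎

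## 5. Proof of Theorem 3

**Uniqueness.** We first claim:

> $(*)$ No point $y\in S_1\setminus\overline{S_2}$ is an endpoint of an open vertical segment contained in $U$.

Otherwise, take a box $Q$ of $S_1$ about $y$ that misses $\overline{S_2}$. One half of $Q$ meets $U$, and hence lies in $U$. By Lemma 6, $w$ vanishes on that half. Since $[w]=g_1$ on $Q\cap S_1$, the choice $f=w$ shows that $g_1$ is one-sided there. This contradicts the hypothesis.

Now use the fact that a vertical line meets each $\overline{S_i}$ at most once. Pick $x\in U$ with $x'\notin\partial\omega_1$. If both vertical rays from $x$ met $K$, one of them would meet it only at a point of $S_1\setminus\overline{S_2}$, contradicting $(*)$. So $U$ is the unbounded component of $\mathbb R^3\setminus K$, and it contains every ray that misses $K$.

If there were a point $y\in S_1\setminus\overline{S_2}$, one of the two open vertical rays from $y$ would miss $K$, again contradicting $(*)$. Hence $K=\overline{S_2}$. Every point off $K$ now has a vertical ray that misses $K$. So $U=\mathbb R^3\setminus K$, and Lemma 6 gives $S_1=S_2$ and $g_1=g_2$.

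**Genericity.** One-sidedness passes to smaller boxes, so countably many boxes suffice. Fix a box $Q$ and the half on which $f$ is to vanish. The pairs $(g,f)$ in the definition form a closed subspace of $H^{1/2}_{00}(S_1)\times H^1(Q\setminus S_1)$. By the open mapping theorem, its projection to the first factor is either the whole space or meagre.

It is not the whole space. Take a slip $g\ne0$ with compact support in $Q\cap S_1$. A corresponding $f$ would solve the system in the connected set $Q\setminus\operatorname{supp}g$ and vanish on half of $Q$. Lemma 5 would give $f=0$, and hence $g=0$. ∎

## 6. Proof of Theorem 4

Since $x_0$ lies on the outer boundary, $U$ is unbounded. It therefore contains every point that lies above both graphs, below both graphs, or over the complement of $\overline{\omega_1}\cup\overline{\omega_2}$.

**(a)** No box of $S_1$ that misses $\overline{S_2}$ can have both halves in $U$, since $g_1=[w]$ would then vanish on its patch. By vertical rays, any box over $\omega_1\setminus\overline{\omega_2}$ would be such a box. So $\omega_1\subset\overline{\omega_2}$, and by symmetry $\omega_1=\omega_2=\omega$.

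Suppose $h\neq0$ throughout a disc $B$ centred on $\partial\omega$. The region between the two extended graphs over $B$ is connected and misses $K$. It contains points over $B\setminus\overline\omega$, so it lies in $U$. A thin box of $S_1$ over $B\cap\omega$ then has both halves in $U$, which is impossible. Hence $h=0$ on $\partial\omega$.

We may now choose the extensions of $\psi_1$ and $\psi_2$ so that $h=0$ outside $\omega$.

**(b)** Put
$$L_+=\Omega\cap\{\psi_1<x_3<\psi_2\},\qquad L_-=\Omega\cap\{\psi_2<x_3<\psi_1\}.$$
By Lemma 6, both $w$ and $\sigma=\mathbb Ce(w)$ vanish almost everywhere outside $L_+\cup L_-$. We claim that
$$\int_{L_+}\sigma:e(v)=\int_{L_-}\sigma:e(v)=0\qquad\text{for all }v\in V. \tag{3}$$
The two integrals sum to $a(w,v)=0$. If $h$ does not change sign, one of the two sets is empty and (3) follows.

Suppose instead that $\Delta h$ has finite total variation $M$ on $\omega$. Let
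$$\eta_\varepsilon(x')=\min\{1,\max\{0,\,h(x')/\varepsilon-1\}\},\qquad A_\varepsilon=L_+\cap\{\varepsilon<h<2\varepsilon\}.$$
The function $\eta_\varepsilon$ is Lipschitz with compact support in $\omega$. The set $A_\varepsilon$ has vertical thickness at most $2\varepsilon$. Hence $|A_\varepsilon|\to0$ as $\varepsilon\to0$, and
$$\int_{A_\varepsilon}|\nabla\eta_\varepsilon|^2dx\le2\varepsilon\int_\omega|\nabla\eta_\varepsilon|^2dx'=2\int_\omega\nabla h\cdot\nabla\eta_\varepsilon\,dx'=-2\int_\omega\eta_\varepsilon\,d(\Delta h)\le2M.$$
For bounded $v\in V$, the identity $a(w,\eta_\varepsilon v)=0$ therefore gives
$$\Big|\int_{L_+}\eta_\varepsilon\,\sigma:e(v)\Big|=\Big|\int_{A_\varepsilon}\sigma:(v\otimes\nabla\eta_\varepsilon)\Big|\le\sqrt{2M}\,\|v\|_\infty\|\sigma\|_{L^2(A_\varepsilon)}\longrightarrow0 .$$
Since $\eta_\varepsilon\to1$ on $L_+$, this proves (3) for bounded $v$. Such fields are dense in $V$ by truncation, so (3) holds in general.

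Now write $u_i=z_i+\mathbf 1_{\{x_3>\psi_i\}}G_i$ as in (2). Then
$$w=z_1-z_2+G_1\ \text{ on }L_+,\qquad w=z_1-z_2-G_2\ \text{ on }L_-.$$
Both right-hand sides belong to $V$. Using them as test fields in (3) gives $\int_{L_\pm}\mathbb Ce(w):e(w)=0$. So $e(w)=0$ almost everywhere.

If $h\not\equiv0$, some box of $S_1$ misses $\overline{S_2}$. On each of its halves $w$ is a rigid motion, so $g_1=[w]$ is rigid on its patch. Thus, if $g_1$ is rigid on no patch, then $h\equiv0$. In that case $U=\mathbb R^3\setminus K$, and Lemma 6 applies.

**(c)** Suppose $S_1\cap S_2=\emptyset$. Since $\omega$ is connected, we may assume that $h>0$ on $\omega$. The region between the faults is a component of $\mathbb R^3\setminus K$, so $L_+$ is connected. By (b), $w$ equals a single rigid motion $r$ on $L_+$. Since $w=0$ below $S_1$, we have $g_1=r$ on $S_1$.

As $r$ is continuous, the finiteness of $\int_{S_1}|g_1|^2/\operatorname{dist}(\cdot,\partial S_1)$ forces $r=0$ on $\partial S_1$. The rim is not contained in a line, so $r=0$. This contradicts the full support of $g_1$. ∎

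**Remark.** The proof in [1] actually analyses two configurations: faults that do not disconnect $\Omega$, and faults that enclose one region and meet only along their rims. Lemma 6 and Theorem 4(c) settle these with no additional condition on the slips.
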